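\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=red]{hyperref}

\numberwithin{equation}{section}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[A short proof of the Bj\"orklund--Fish theorem]{A short proof of Szemer\'edi's Theorem\\ for approximate lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bj\"orklund and Fish extended Szemer\'edi's Theorem, with a syndetic set of gaps, to sets of positive density in approximate lattices. We give a short combinatorial proof of their theorem in its full generality. A pigeonhole argument produces finite IP-systems which lie in the approximate lattice and avoid a prescribed non-syndetic set. One application of the density Hales--Jewett Theorem then finishes the proof. No dynamical system is constructed, and the endomorphisms in the theorem need not be continuous. The same argument proves their transverse multiple recurrence theorem.
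\end{abstract}

\maketitle

\section{Introduction}

\subsection{Szemer\'edi's Theorem and the purpose of this note}

A set of integers of positive upper density contains arithmetic progressions of every length \cite{Sz}, and the gaps of the progressions of a given length form a syndetic set \cite{F}. Bj\"orklund and Fish \cite{BF} proved a theorem of this kind in which $\bZ$ is replaced by an approximate lattice in a locally compact and second countable (lcsc) abelian group. Among its consequences is a conjecture of Klick, Strungaru and Tcaciuc \cite{KST} about progressions in dense subsets of cut-and-project sets.

A typical approximate lattice is
\[
\Lambda=\{a+b\sqrt2 \,:\, a,b\in\bZ,\ |a-b\sqrt2|\le 1\}\subset\bR .
\]
This set is not closed under addition, and it has density zero in the group $\bZ[\sqrt2]$ that it generates. The classical theorems for groups therefore do not apply to it directly. In \cite{BF} this obstacle is overcome with the ergodic theory of cross-sections. Our purpose is to show that the pigeonhole principle suffices to overcome it.

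\subsection{General framework}

We use the definitions of \cite{BF}. Throughout, $G$ is a lcsc abelian group with Haar measure $m_G$, and \emph{bounded} means relatively compact. For $\Lambda\subset G$, we write $\Lambda^N$ for the set of sums of $N$ elements of $\Lambda$.

An \emph{approximate lattice} is a symmetric, relatively dense set $\Lambda\subset G$ containing $0$ which is uniformly discrete (that is, $0$ is isolated in $\Lambda-\Lambda$) and satisfies $\Lambda^2\subset\Lambda+K$ for some finite $K\subset G$. A set $S\subset\Lambda$ is \emph{syndetic in $\Lambda$} if finitely many translates of $S$ cover $\Lambda$.

A sequence $(F_j)$ of bounded Borel sets of positive measure is a \emph{strong F\o lner sequence} if
\begin{itemize}
\item[(i)] $m_G(F_j+C)/m_G(F_j)\to1$ for every non-empty compact $C\subset G$, and
\item[(ii)] $m_G\big(\bigcap_{v\in V}(F_j-v)\big)/m_G(F_j)\to1$ for some bounded open identity neighbourhood $V$.
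\end{itemize}
The \emph{upper Banach density} of $E\subset G$ is
\[
d^*(E)=\sup_{(F_j)}\ \varlimsup_{j\to\infty}\frac{|E\cap F_j|}{m_G(F_j)}\in[0,\infty],
\]
where the supremum is over all strong F\o lner sequences.

The following data are fixed for the rest of the paper.
\begin{itemize}
\item[(A)] An approximate lattice $\Lambda\subset G$, and a set $\Lambda_o\subset\Lambda$ with $d^*(\Lambda_o)>0$ and $\Lambda_o-\Lambda_o\subset\Lambda$.
\item[(B)] Integers $q,r\ge1$, and homomorphisms $\alpha_1,\dots,\alpha_r:G\to G$ with $\alpha_k(\Lambda)\subset\Lambda^q$ for every $k$. We put $\alpha_0=0$.
\end{itemize}

\subsection{Main combinatorial result}

For continuous $\alpha_k$, the first assertion below is the main theorem of Bj\"orklund and Fish \cite[Theorem 1.5]{BF}.

\begin{theorem}\label{Thm_Comb}
Assume \textup{(A)} and \textup{(B)}, and let $P_o\subset\Lambda$ satisfy $d^*(P_o)>0$. Then, for some $c>0$,
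\[
S=\Big\{\lambda\in\Lambda \,:\, d^*\Big(P_o\cap\bigcap_{k=1}^r\big(P_o-\alpha_k(\lambda)\big)\Big)\ge c\Big\}
\]
is syndetic in $\Lambda$. The constant $c$ can be chosen to depend only on $r$, $d^*(P_o)$ and $d^*(\Lambda^{qr+1})$.
\end{theorem}

In the example above, one can define $\Lambda_o$ by the condition $|a-b\sqrt2|\le1/2$ and take $\alpha_k(x)=kx$ and $q=r$. The theorem then gives arithmetic progressions of length $r+1$ in $P_o$.

\subsection{Main dynamical result}

Let $G$ act in a Borel way on a standard Borel space $X$, preserving a Borel probability measure $\mu$. Let $Y\subset X$ be a Borel set with $G.Y=X$, and put $\Xi_Y=\{g\in G : g.Y\cap Y\ne\emptyset\}$. Suppose that $\Xi_Y\cap U=\{0\}$ for an open identity neighbourhood $U$. The \emph{transverse measure} $\mu_Y$ is the finite measure carried by $Y$ which is characterized by
\begin{equation}\label{eq_transverse}
\mu(D.B)=m_G(D)\,\mu_Y(B)
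\end{equation}
for all Borel sets $B\subset Y$ and $D\subset G$ with $D-D\subset U$.

In \cite{BF}, Theorem \ref{Thm_Comb} is deduced from the next result \cite[Theorem 1.9]{BF}. We do not need it for that purpose, but our argument proves it as well.

\begin{theorem}\label{Thm_Dyn}
Assume \textup{(A)} and \textup{(B)}, and suppose that $(\Xi_Y-\Lambda^q)\cap V=\{0\}$ for an open identity neighbourhood $V\subset U$. Let $B\subset Y$ be a Borel set with $\mu_Y(B)>0$. Then, for some $c>0$,
\[
S=\Big\{\lambda\in\Lambda \,:\, \mu_Y\Big(B\cap\bigcap_{k=1}^r(-\alpha_k(\lambda)).B\Big)\ge c\Big\}
\]
is syndetic in $\Lambda$.
\end{theorem}

\subsection{Relation to earlier work}

Theorem \ref{Thm_Comb} contains the multidimensional Szemer\'edi Theorem \cite{FK1}: take $G=\Lambda=\Lambda_o=\bZ^d$ and $\alpha_k(x)=x_1v_k$ with $v_k\in\bZ^d$. Any proof must therefore quote or reprove a result of at least that depth. Bj\"orklund and Fish quote Austin's multiple recurrence theorem \cite{A}. We quote the density Hales--Jewett Theorem \cite{FK3}, and nothing else. It is stronger than the recurrence statement that it replaces, but it concerns only finite words and has a short elementary proof \cite{DKT}.

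The simplification lies in the passage from the quoted theorem to approximate lattices. In \cite{BF} this passage involves hulls in the Chabauty topology, a transverse correspondence principle, an extension of Austin's theorem to lcsc groups, and an averaging inequality on a product with the hull of $\Lambda_o$. Here it consists of a counting inequality (Lemma \ref{Lem_count}) and an induction (Lemma \ref{Lem_cube}).

The idea of approaching the theorem through IP-systems is due to Bj\"orklund and Fish. In the appendix of \cite{BF}, they use the IP-Szemer\'edi Theorem \cite{FK2} to obtain a weaker conclusion, without syndeticity of $S$, for Euclidean cut-and-project sets. Their IP-systems consist of the multiples of one element, and are found by shrinking the window. They point out that this construction is unavailable in a general approximate lattice, and that syndeticity needs a further argument. Proposition \ref{Prop_IP} deals with both points.

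The ingredients of that proposition are classical. The induction is the one in the cube lemma of Hilbert \cite{H} and Szemer\'edi \cite{Sz69}. We run it together with the usual construction of IP-sets in the complement of a non-syndetic set (see \cite[Chapter 9]{Fbook}). The averaging which turns the density Hales--Jewett Theorem into a recurrence statement is also standard, and goes back to \cite{FK3}.

\subsection{Organization of the paper}

Section \ref{sec_prel} contains two facts about $d^*$ and the statement of the density Hales--Jewett Theorem. The IP-systems are constructed in Section \ref{sec_IP}. Theorem \ref{Thm_Comb} is proved in Section \ref{sec_comb}, and Theorem \ref{Thm_Dyn} in Section \ref{sec_dyn}.

\section{Preliminaries}\label{sec_prel}

We write $[n]=\{1,\dots,n\}$, and $\chi_E$ for the indicator function of $E$.

\subsection{Banach densities}

\begin{lemma}\label{Lem_count}
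Let $E,E_1,\dots,E_M\subset G$, let $t_1,\dots,t_N\in G$ (repetitions allowed), and let $c_1,\dots,c_M>0$. Then
\[
\sum_{i=1}^N\chi_{E-t_i}\le\sum_{l=1}^M c_l\,\chi_{E_l}
\quad\Longrightarrow\quad
N\,d^*(E)\le\sum_{l=1}^M c_l\,d^*(E_l).
\]
In particular, $d^*$ is monotone, finitely subadditive and translation invariant.
\end{lemma}

\begin{proof}
Let $(F_j)$ be a strong F\o lner sequence, and let $V$ be a bounded open set containing $0,-t_1,\dots,-t_N$. Put $F_j'=F_j+V$. For every non-empty compact set $C$,
\[
m_G(F_j)\le m_G(F_j'+C)\le m_G(F_j+\overline V+C),
\qquad
F_j\subset\bigcap_{v\in V}(F_j'-v)\subset F_j'.
\]
Hence $m_G(F_j')/m_G(F_j)\to1$, and $(F_j')$ is a strong F\o lner sequence. Since $F_j-t_i\subset F_j'$ for all $i$,
\[
N\,|E\cap F_j|\le\sum_{i=1}^N|(E-t_i)\cap F_j'|\le\sum_{l=1}^M c_l\,|E_l\cap F_j'|.
\]
Divide by $m_G(F_j)$, take upper limits, and then take the supremum over $(F_j)$. The last assertion is the case $N=1$.
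\end{proof}

\begin{lemma}\label{Lem_finite}
We have $d^*(\Lambda^N)<\infty$ for every $N\ge1$.
\end{lemma}

\begin{proof}
Choose a bounded open identity neighbourhood $V$ such that the sets $\lambda+V$, $\lambda\in\Lambda$, are disjoint. Then $|\Lambda\cap F_j|\,m_G(V)\le m_G(F_j+\overline V)$, so $d^*(\Lambda)\le1/m_G(V)$ by (i). Finitely many translates of $\Lambda$ cover $\Lambda^N$, so Lemma \ref{Lem_count} finishes the proof.
\end{proof}

\subsection{The density Hales--Jewett Theorem}

Let $W_n=\{0,1,\dots,r\}^n$. Take a non-empty set $I\subset[n]$ and a word $w^0\in W_n$ which vanishes on $I$. Let $w^k$ be obtained from $w^0$ by writing $k$ in every position of $I$. The set $L=\{w^0,\dots,w^r\}$ is called a \emph{line} with \emph{wildcard set} $I$. There are fewer than $(r+2)^n$ lines in $W_n$.

\begin{theorem}[Furstenberg--Katznelson \cite{FK3}; see also \cite{P,DKT}]\label{Thm_DHJ}
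For all $r\ge1$ and $\delta>0$ there is an integer $n=n(r,\delta)\ge1$ such that every subset of $W_n$ with at least $\delta|W_n|$ elements contains a line.
\end{theorem}

\begin{corollary}\label{Cor_DHJ}
Let $n=n(r,\delta)$, and let $A_w$, $w\in W_n$, be subsets of a set $Z$. For a line $L$, put $A_L=\bigcap_{w\in L}A_w$. Then
\[
\frac1{|W_n|}\sum_{w\in W_n}\chi_{A_w}\le\delta\,\chi_Z+\sum_{L}\chi_{A_L},
\]
where the last sum is over all lines in $W_n$.
\end{corollary}

\begin{proof}
The left-hand side is at most $1$ and vanishes outside $Z$. If it exceeds $\delta$ at $z$, then $\{w : z\in A_w\}$ contains a line $L$, and so $z\in A_L$.
\end{proof}

\section{IP-systems in approximate lattices}\label{sec_IP}

For $g_1,\dots,g_n\in G$ and $I\subset[n]$, we write $g_I=\sum_{i\in I}g_i$, with $g_\emptyset=0$. The family $(g_I)$ is a finite \emph{IP-system}.

\begin{proposition}\label{Prop_IP}
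Assume \textup{(A)}, and let $S\subset\Lambda$ be a set which is not syndetic in $\Lambda$. For every $n\ge1$ there are $g_1,\dots,g_n\in G$ such that $g_I\in\Lambda\setminus S$ for all non-empty $I\subset[n]$.
\end{proposition}

Call a set $T\subset G$ \emph{small} if no finite family of translates of $T$ covers $\Lambda$. If $T$ is small, then so is $T+K$ for every finite set $K$.

\begin{lemma}\label{Lem_cube}
Let $E\subset\Lambda$ satisfy $d^*(E)>0$, let $T\subset G$ be small, and let $n\ge0$. There are $x,g_1,\dots,g_n\in G$ such that
\[
x+g_I\in E\ \text{ for all } I\subset[n],
\qquad
g_I\notin T\ \text{ for all non-empty } I\subset[n].
\]
\end{lemma}

\begin{proof}[Proof of Proposition \ref{Prop_IP} assuming Lemma \ref{Lem_cube}]
Take $E=\Lambda_o$ and $T=S$. Then $g_I=(x+g_I)-x\in\Lambda_o-\Lambda_o\subset\Lambda$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{Lem_cube}]
We use induction on $n$, for all $E$ and $T$ at once. For $n=0$, any $x\in E$ will do.

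Let $n\ge1$. By Lemma \ref{Lem_finite}, there is an $N$ with $N d^*(E)>d^*(\Lambda^2)$. As $T$ is small, we can successively pick $\lambda_1,\dots,\lambda_N\in\Lambda$ with $\lambda_l\notin T+\lambda_i$ whenever $i<l$. The sets $E_i=E-\lambda_i$ lie in $\Lambda^2$. A point which belongs to $s\ge1$ of them belongs to $\binom s2\ge s-1$ of their pairwise intersections, so
\[
\sum_{i=1}^N\chi_{E_i}\le\chi_{\Lambda^2}+\sum_{i<l}\chi_{E_i\cap E_l}.
\]
By Lemma \ref{Lem_count} and the choice of $N$, we have $d^*(E_i\cap E_l)>0$ for some $i<l$. Put $g_n=\lambda_l-\lambda_i$, so that $g_n\notin T$, and let
\[
E'=E\cap(E-g_n),\qquad T'=T\cup(T-g_n).
\]
The set $E'=(E_i\cap E_l)+\lambda_i$ has positive density, and $T'$ is small. The induction hypothesis for $E'$ and $T'$ provides $x,g_1,\dots,g_{n-1}$.

Let $I\subset[n-1]$. Since $x+g_I\in E'$, both $x+g_I$ and $x+g_I+g_n$ lie in $E$. If $I\neq\emptyset$, then $g_I\notin T'$, so neither $g_I$ nor $g_I+g_n$ lies in $T$. Together with $g_n\notin T$, this covers all cases.
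\end{proof}

\section{Proof of Theorem \ref{Thm_Comb}}\label{sec_comb}

Write $P(\lambda)=\bigcap_{k=0}^r(P_o-\alpha_k(\lambda))$ and $Z=\Lambda^{qr+1}$. Since $P_o\subset Z$, Lemma \ref{Lem_finite} gives $0<d^*(Z)<\infty$. Set
\[
\delta=\frac{d^*(P_o)}{2\,d^*(Z)},\qquad n=n(r,\delta),\qquad c=\frac{d^*(P_o)}{2\,(r+2)^n}.
\]
Suppose that $S=\{\lambda\in\Lambda : d^*(P(\lambda))\ge c\}$ is not syndetic in $\Lambda$, and take $g_1,\dots,g_n$ from Proposition \ref{Prop_IP}. For $w\in W_n$, define
\begin{equation}\label{eq_t}
t(w)=\sum_{i=1}^n\alpha_{w_i}(g_i)=\sum_{k=1}^r\alpha_k\big(g_{\{i\,:\,w_i=k\}}\big).
\end{equation}
Every $g_I$ lies in $\Lambda$, so the second expression shows that $t(w)\in\Lambda^{qr}$, however large $n$ is. Hence all the sets $A_w=P_o-t(w)$ are contained in $Z$.

If $L=\{w^0,\dots,w^r\}$ is a line with wildcard set $I$, then the first expression in \eqref{eq_t} shows that
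\begin{equation}\label{eq_line}
t(w^k)=t(w^0)+\alpha_k(g_I),\qquad k=0,\dots,r.
\end{equation}
Thus $A_L=\bigcap_{w\in L}A_w=P(g_I)-t(w^0)$. Since $g_I\in\Lambda\setminus S$, it follows that $d^*(A_L)<c$. Applying Lemma \ref{Lem_count} to the inequality in Corollary \ref{Cor_DHJ}, we obtain
\[
d^*(P_o)\le\delta\,d^*(Z)+\sum_L d^*(A_L)<\tfrac12\,d^*(P_o)+(r+2)^n c=d^*(P_o).
\]
This contradiction proves the theorem. \qed

\section{Proof of Theorem \ref{Thm_Dyn}}\label{sec_dyn}

Choose a bounded open identity neighbourhood $D$ with $D-D\subset V$, and put $A=D.B$. By \eqref{eq_transverse}, we have $\mu(A)=m_G(D)\mu_Y(B)>0$. For $\lambda\in\Lambda$, write
\[
A(\lambda)=\bigcap_{k=0}^r(-\alpha_k(\lambda)).A,\qquad
B(\lambda)=\bigcap_{k=0}^r(-\alpha_k(\lambda)).B .
\]
We first check that $A(\lambda)\subset D.B(\lambda)$, arguing as in \cite[Lemma 2.3]{BF}. Let $x\in A(\lambda)$, and write $\alpha_k(\lambda).x=v_k.y_k$ with $v_k\in D$ and $y_k\in B$. Then $x=v_0.y_0$ and $(\alpha_k(\lambda)+v_0-v_k).y_0=y_k$. Hence
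\[
v_0-v_k\in(\Xi_Y-\Lambda^q)\cap V=\{0\}.
\]
It follows that $\alpha_k(\lambda).y_0=y_k\in B$ for all $k$, that is, $y_0\in B(\lambda)$. This proves the inclusion, and \eqref{eq_transverse} now gives
\begin{equation}\label{eq_AB}
\mu(A(\lambda))\le m_G(D)\,\mu_Y(B(\lambda)).
\end{equation}

Set $\delta=\mu(A)/2$, $n=n(r,\delta)$ and $c=\mu_Y(B)/(2(r+2)^n)$. Suppose that $S$ is not syndetic in $\Lambda$. Take $g_1,\dots,g_n$ from Proposition \ref{Prop_IP}, define $t(w)$ by \eqref{eq_t}, and put $A_w=(-t(w)).A$.

For a line $L$ with wildcard set $I$, formula \eqref{eq_line} gives $A_L=(-t(w^0)).A(g_I)$. Since $g_I\in\Lambda\setminus S$, we have $\mu(A_L)<m_G(D)\,c$ by \eqref{eq_AB}. Integrating the inequality in Corollary \ref{Cor_DHJ}, with $Z=X$, against $\mu$ yields
\[
\mu(A)\le\delta+\sum_L\mu(A_L)<\tfrac12\,\mu(A)+(r+2)^n m_G(D)\,c=\mu(A),
\]
which is a contradiction. \qed

\end{document}
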